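\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\def\bK{{\mathbb K}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}

\begin{document}

\title[Cusp decay from two transvections]{Decay of weighted cusp counts
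from pairs of transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem that the cusps of a congruence
subgroup of $\SL_2$ over a number field, counted with multiplicity, number at
most the index times a negative power of the norm of the level. Over a field
of degree $n$ we obtain the exponent $1/(2n+3)$. The main input is that two
groups of transvections generate a group containing an explicit principal
congruence subgroup. This forces the cusps of small width to be congruent to
each other modulo a large ideal. The argument treats all levels and all
residue characteristics at once.
\end{abstract}

\maketitle

\section{Introduction}

We consider congruence subgroups of $\SL_2(\cO)$, where $\cO$ is the ring of
integers of a number field $\bK$ of degree $n$, and we compare their number
of cusps with their index. A cusp $\sigma$ carries a multiplicity
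$a_\sigma\ge1$, which is an index of unit groups (see \S\ref{sec:mult}). For
real quadratic fields it comes from Hirzebruch's resolution of cusp
singularities \cite{Hirzebruch}.

Over $\bQ$ the cusps were estimated by Cox--Parry \cite{CoxParry}. Recently
Zhao \cite[Theorem~A]{Zhao} proved, over any number field, that the ratio of
$\sum a_\sigma$ to the index decays like a power of the level. The purpose of
this paper is to give a short and elementary proof of that result, in the
following form. Write $h_\bK$ for the class number and $\cO^*_+$ for the
group of totally positive units, and put
$\kappa_\bK:=[\cO^*_+:(\cO^*)^2]$.

\begin{mainthm}[Theorem~\ref{thm:global}]\label{thmA}
If $\Gamma\subset\SL_2(\cO)$ is a congruence subgroup of level $\fn$, then
\[
 \sum_{\sigma\in\Gamma\backslash\bP^1(\bK)}a_\sigma(\Gamma)
 \le 3h_\bK\kappa_\bK\,N(\fn)^{-1/(2n+3)}\,[\SL_2(\cO):\Gamma].
\]
The right-hand side therefore also bounds the number of cusps.
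\end{mainthm}

Theorem~\ref{thm:global} also covers arbitrary maximal orders and
finite-index overgroups of the projective image of $\Gamma$. It thus contains
the general version \cite[Theorem~4.11.2]{Zhao}, which concerns subgroups of
normalizers of Eichler orders.

As in \cite{Zhao}, the problem comes down to counting double cosets in a
finite group. Let $U$ be the group of upper triangular unipotent matrices.

\begin{mainthm}[Theorem~\ref{thm:finite}]\label{thmB}
Let $\fn$ be any non-zero ideal of $\cO$, and let $H$ be a subgroup of
$G=\SL_2(\cO/\fn)$ of exact level $\fn$. Then
\[
 \frac{|H\backslash G/U|}{[G:H]}\le 3\,N(\fn)^{-1/(2n+3)}.
\]
\end{mainthm}

For $\fn=\fp^e$ and $q=N(\fp)$ the bound is at most $q^{2-e/(2n+3)}$. This is
\cite[Theorem~B]{Zhao} with better constants. A bound of this shape, with
constants depending on $\bK$, also follows from the work of Finis--Lapid
\cite{FinisLapid} on general semisimple groups. Both earlier proofs study
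$H$ through the Lie algebra; see Appendix~\ref{sec:relation}.

Here is the idea of our proof. Each primitive vector $v$ of $(\cO/\fn)^2$ has
a width $w(v)\ge1$, namely the index of the transvections along $v$ that lie
in $H$ among all transvections along $v$. The ratio in Theorem~\ref{thmB} is
the mean value of $1/w(v)$. Multiplying four transvections shows that
\begin{equation}\label{eq:intro}
 w(v)\,w(v')\,\det(v,v')^3\equiv0\pmod{\fn}
\end{equation}
for all $v,v'$. So two vectors of small width are proportional modulo a large
divisor of $\fn$. Such vectors are rare, and the mean of $1/w$ is small.

The link between widths and level goes back to Fricke and Wohlfahrt
\cite{Wohlfahrt}. Larcher \cite{Larcher} proved that the level of a
congruence subgroup of the modular group is the width of some cusp, and
Mason--Schweizer \cite{MasonSchweizer} extended this to Dedekind domains.
The computation behind \eqref{eq:intro} is, when $\det(v,v')=1$, a form of a
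classical one for opposite elementary subgroups; see Vaserstein
\cite[Lemma~1]{Vaserstein}. What we add is to keep track of $\det(v,v')$ and
then to average. The passage from multiplicities to double cosets is due to
Zhao \cite[\S\S4.7--4.9]{Zhao}, and we give a shortened version of it. No
result of these papers is used in the proofs.

\subsubsection*{Plan}
Section~\ref{sec:finite} takes place in $\SL_2(\cO/\fn)$ and proves
Theorem~\ref{thmB}. Its key step is Lemma~\ref{lem:two}.
Section~\ref{sec:global} defines the multiplicities and deduces
Theorem~\ref{thmA}.

\subsubsection*{Notations}
We write $N(\fa)=|\cO/\fa|$, $e_1=\binom10$, and
\[
 u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
 \bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]

\section{Estimates in the finite quotient}\label{sec:finite}

\subsection{Setup and statement}\label{sec:setup}
Fix a non-zero ideal $\fn\subset\cO$ and set
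\[
 R:=\cO/\fn,\qquad G:=\SL_2(R),\qquad U:=\{u(x)\mid x\in R\}.
\]
For an ideal $J\subset R$, let $G(J):=\{\gamma\in G\mid\gamma\equiv I \bmod
J\}$. A subgroup $H\subset G$ has \emph{exact level} $\fn$ if it contains
$G(J)$ for no non-zero ideal $J$. For $\fn=\fp^e$ this is the notion of exact
level $e$ in \cite{Zhao}. Put
\[
 \chi(H):=\frac{|H\backslash G/U|}{[G:H]}.
\]

\begin{thm}\label{thm:finite}
If $H\subset G$ has exact level $\fn$, then
$\chi(H)\le3N(\fn)^{-1/(2n+3)}$.
\end{thm}

Let $X\subset R^2$ be the set of primitive vectors, that is, of those whose
two coordinates generate $R$. The ring $R$ is a product of local rings. Over
a local ring a primitive vector has a unit coordinate, so elementary row
operations bring it to $e_1$. Moreover the stabilizer of $e_1$ in $G$ is $U$.
Hence $G$ is transitive on $X$, and $G$ is generated by the matrices $u(x)$
and $\bar u(x)$.

\subsection{Counting with widths}
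For $v\in X$ and $x\in R$, define the transvection
\[
 t_v(x)\colon z\longmapsto z+x\det(v,z)\,v .
\]
We have $t_{e_1}(x)=u(x)$ and $g\,t_v(x)\,g^{-1}=t_{gv}(x)$ for $g\in G$. By
conjugating to $e_1$, we see that $t_v$ is an isomorphism from $(R,+)$ onto
the stabilizer of $v$ in $G$, and that $t_v(x)\in G(J)$ if and only if
$x\in J$.

The \emph{width} of $v$ with respect to $H$ is the positive integer
\[
 w(v):=[R:\{x\in R\mid t_v(x)\in H\}].
\]
A finite abelian group is killed by its order, so
\begin{equation}\label{eq:ideal}
 t_v\bigl(w(v)R\bigr)\subset H .
\end{equation}

\begin{lem}\label{lem:mean}
We have $\displaystyle\chi(H)=\frac1{|X|}\sum_{v\in X}\frac1{w(v)}$.
\end{lem}

\begin{proof}
The $U$-orbit of a coset $Hg\in H\backslash G$ has
$[U:U\cap g^{-1}Hg]=w(ge_1)$ elements. The number of orbits is therefore
$\sum_{Hg}1/w(ge_1)$. So $\chi(H)$ is the mean of $1/w(ge_1)$ over $g\in G$,
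and $ge_1$ is uniformly distributed in $X$.
\end{proof}

\subsection{The two-transvection obstruction}

\begin{lem}\label{lem:two}
Let $v,v'\in X$, $m,m'\in R$ and $\delta:=\det(v,v')$. The group $S$
generated by $t_v(mR)$ and $t_{v'}(m'R)$ contains $G(mm'\delta^3R)$.
\end{lem}

\begin{proof}
All the groups in the statement are direct products over the local factors of
$R$, so we may assume that $R$ is local. Note that $t_v(x)$ fixes $v$, that
$t_{v'}(y)$ fixes $v'$, and that
\[
 t_v(x)\,v'=v'+x\delta v,\qquad t_{v'}(y)\,v=v-y\delta v'.
\]
If $mm'\delta$ is a unit, then $(v,v')$ is a basis in which the generators of
$S$ are all the matrices $u(x)$ and $\bar u(x)$. In that case $S=G$.

Suppose that $mm'\delta$ is not a unit, and let $\gamma\in G(mm'\delta^3R)$.
Cramer's rule gives $\delta R^2\subset Rv+Rv'$. So there are
$\alpha,\beta\in R$ such that
\[
 \gamma v=av+mm'\delta^2\beta\,v',\qquad a:=1+mm'\delta^2\alpha\in R^*.
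\]
Set $y:=m'(1-m\delta\beta)/a$ and
\[
 s:=t_{v'}(y)\,t_v(m\alpha)\,t_{v'}(-m')\in S .
\]
The three factors of $s$, applied in turn, give
\[
 v\longmapsto v+m'\delta v'\longmapsto av+m'\delta v'
 \longmapsto av+(m'-ay)\delta v'=\gamma v .
\]
Thus $s^{-1}\gamma$ fixes $v$, and equals $t_v(x)$ for some $x\in R$. Modulo
$m$ we have $y\equiv m'$, hence $s\equiv I$, and also $\gamma\equiv I$. It
follows that $x\in mR$, and $\gamma=s\,t_v(x)\in S$.
\end{proof}

\begin{cor}\label{cor:two}
If $H$ has exact level $\fn$, then $w(v)\,w(v')\det(v,v')^3=0$ in $R$ for all
$v,v'\in X$.
\end{cor}

\begin{proof}
By \eqref{eq:ideal} and Lemma~\ref{lem:two}, $H$ contains $G(J)$, where $J$
is the ideal generated by this element.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
Conjugating $H$ changes neither $\chi(H)$ nor the exact level condition. So
we may assume that $m_0:=w(e_1)$ is the smallest width. For $m\ge1$ let
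$X_m:=\{v\in X\mid w(v)=m\}$. We claim that
\begin{equation}\label{eq:rare}
 \frac{|X_m|}{|X|}\le m^{2n/3}N(\fn)^{-1/3}.
\end{equation}

We may suppose that $X_m$ is not empty, so that $m_0\le m$. For
$v=\binom{v_1}{v_2}\in X_m$, Corollary~\ref{cor:two} applied to $e_1$ and $v$
gives $m_0m\,v_2^3=0$ in $R$. Let $\fa\subset\cO$ be the greatest common
divisor of $\fn$ and of lifts of all these $v_2$. At each prime the valuation
of $\fa$ is that of $\fn$ or of one of the lifts. Hence $\fn$ divides
$m_0m\,\fa^3$, and
\[
 N(\fn)\le m^{2n}N(\fa)^3 .
\]
Modulo $\fa$, a vector $v\in X_m$ has $v_2=0$ and $v_1$ invertible, so the
second coordinate of $\bar u(x)v$ divided by the first is $x$. Therefore the
sets $\bar u(x)X_m\subset X$ are pairwise disjoint when $x$ runs over
representatives of $\cO/\fa$. This gives $|X_m|/|X|\le1/N(\fa)$, and
\eqref{eq:rare} follows.

Now put $T:=N(\fn)^{1/(2n+3)}$. In Lemma~\ref{lem:mean} the vectors of width
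greater than $T$ contribute at most $1/T$, and we use \eqref{eq:rare} for the
others. Since $m^{2n/3-1}\le T^{(2n-2)/3}m^{-1/3}$ for $m\le T$, and
$\sum_{m\le T}m^{-1/3}\le\frac32T^{2/3}$, we get
\[
 \chi(H)\le\frac1T+N(\fn)^{-1/3}\sum_{m\le T}m^{2n/3-1}
 \le\frac1T+\frac32N(\fn)^{-1/3}T^{2n/3}=\frac5{2T}.
\]
This proves the theorem. \qed

\begin{rem}
We do not claim that the exponent $1/(2n+3)$ is optimal, but it cannot be
raised beyond $1/2$. Take $\fn=\fp^{2k}$, $q=N(\fp)$, and let $H$ be the
upper triangular subgroup. The lower left entry of $t_v(x)$ is $-xv_2^2$, so
$w(v)=1$ whenever $v_2\in\fp^kR$. Hence
$\chi(H)\ge1/(q^k+q^{k-1})\ge\frac23N(\fn)^{-1/2}$.
\end{rem}

\section{Cusp numbers with multiplicity}\label{sec:global}

\subsection{The groups}\label{sec:groups}
Let $L\subset\bK^2$ be an $\cO$-lattice of rank two, and set
\[
 \cG:=\SL(L)=\{g\in\SL_2(\bK)\mid gL=L\}.
\]
The maximal orders of $M_2(\bK)$ are the rings $\End_\cO(L)$, so these groups
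$\cG$ are the norm one groups of the maximal orders. For a non-zero ideal
$\fd$, let $\cG(\fd)$ be the subgroup acting trivially on $L/\fd L$.

Let $\Gamma\subset\cG$ be a congruence subgroup of level $\fn$. Thus $\Gamma$
contains $\cG(\fn)$, and contains $\cG(\fd)$ for no ideal
$\fd\supsetneq\fn$. Let $\PGL_2^+(\bK)$ be the image in $\PGL_2(\bK)$ of the
matrices with totally positive determinant. Finally, let
$\Lambda\subset\PGL_2^+(\bK)$ be any group containing the image of $\Gamma$
with finite index. The \emph{cusps} of $\Gamma$ or $\Lambda$ are its orbits
on the set $\bP^1(\bK)$ of lines in $\bK^2$.

\subsection{Multiplicities and eigenvalues}\label{sec:mult}
Let $\xi\in\bP^1(\bK)$, and choose $g\in\SL_2(\bK)$ with $g(\infty)=\xi$. The
stabilizer of $\infty$ in $g^{-1}\Lambda g$ consists of maps
$z\mapsto\varepsilon z+x$ with $\varepsilon$ totally positive. Its
translations form a full $\bZ$-lattice $M\subset\bK$. Its multipliers
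$\varepsilon$ form a subgroup $V$ of
\[
 U_M^+:=\{\varepsilon\in\bK^*\text{ totally positive}\mid\varepsilon M=M\}.
\]
Following \cite[\S4.4]{Zhao}, the \emph{multiplicity} of the cusp is
\[
 a_\xi(\Lambda):=[U_M^+:V].
\]
It depends only on the $\Lambda$-orbit of $\xi$. The multiplicity
$a_\xi(\Gamma)$ is that of the image of $\Gamma$. (If $-I\notin\Gamma$, one
may instead take $M=\{x\mid u(x)\in g^{-1}\Gamma g\}$. The arguments below
apply unchanged to this convention.)

Let $E_\xi$ be the group of scalars by which the stabilizer of $\xi$ in
$\Gamma$ acts on the line $\xi$. These scalars preserve $L\cap\xi$, so
$E_\xi\subset\cO^*$. The group $E_\xi$ depends only on the $\Gamma$-orbit of
$\xi$.

\begin{lem}\label{lem:mult}
We have $a_\xi(\Lambda)\le\kappa_\bK\,[\cO^*:E_\xi]$.
\end{lem}

\begin{proof}
If $\varepsilon M=M$, then $\varepsilon$ and $\varepsilon^{-1}$ are algebraic
integers. So $U_M^+\subset\cO^*_+$. An element of $\Gamma$ acting on $\xi$ by
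$\varepsilon$ has multiplier $\varepsilon^2$, so $V$ contains
$E_\xi^2=\{\varepsilon^2\mid\varepsilon\in E_\xi\}$. Hence
\[
 a_\xi(\Lambda)\le[\cO^*_+:E_\xi^2]
 =\kappa_\bK\,[(\cO^*)^2:E_\xi^2]\le\kappa_\bK\,[\cO^*:E_\xi].\qedhere
\]
\end{proof}

\subsection{Passage to the finite quotient}\label{sec:passage}
Fix a line $\tau\in\bP^1(\bK)$. The module $L/(L\cap\tau)$ is torsion-free,
hence projective. So there are fractional ideals $\fa,\fb$ and a basis
$(f_1,f_2)$ of $\bK^2$ with
\[
 L=\fa f_1\oplus\fb f_2,\qquad f_1\in\tau .
\]
After rescaling $f_2$, we may assume that $\fc:=\fa^{-1}\fb$ is an integral
ideal prime to $\fn$. In this basis
\begin{equation}\label{eq:coordinates}
 \cG=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\;\middle|\;
 a,d\in\cO,\ b\in\fc^{-1},\ c\in\fc,\ ad-bc=1\right\},
\end{equation}
and $\cG(\fd)$ is given by $a-1,d-1\in\fd$, $b\in\fd\fc^{-1}$, $c\in\fd\fc$.

We recall why $\cG$ has at most $h_\bK$ cusps. The ideal class of
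$L\cap\tau\simeq\fa$ determines that of $\fb$, because
$\fa\fb\simeq\bigwedge^2L$. Two lines giving the same class are therefore
related by an automorphism of $L$. Its determinant is a unit, and can be made
$1$ by scaling the second summand.

\begin{lem}\label{lem:passage}
There is a subgroup $H\subset G=\SL_2(\cO/\fn)$ of exact level $\fn$ such
that
\[
 \sum_{\sigma\in\Gamma\backslash\cG\tau}[\cO^*:E_\sigma]
 =\chi(H)\,[\cG:\Gamma].
\]
\end{lem}

\begin{proof}
Let $U_\tau=\{u(b)\mid b\in\fc^{-1}\}$ be the stabilizer of the vector $f_1$
in $\cG$. By \eqref{eq:coordinates}, the vectors of the orbit $\cG f_1$ lying
on $\tau$ are the $\varepsilon f_1$ with $\varepsilon\in\cO^*$. Hence those
lying on a line $\sigma=r\tau$, with $r\in\cG$, are the $\varepsilon rf_1$.
Two of them are $\Gamma$-equivalent exactly when their ratio is in
$E_\sigma$. So the fibre of
$\Gamma\backslash\cG f_1\to\Gamma\backslash\cG\tau$ over the cusp of $\sigma$
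has $[\cO^*:E_\sigma]$ elements, and the sum in the statement equals
$|\Gamma\backslash\cG/U_\tau|$.

Since $\fc$ is prime to $\fn$, the entries in \eqref{eq:coordinates} can be
reduced modulo $\fn$. This gives a homomorphism $\pi\colon\cG\to G$ with
$\pi^{-1}(G(\fd/\fn))=\cG(\fd)$ for every $\fd\supset\fn$. Both $\fc$ and
$\fc^{-1}$ map onto $\cO/\fn$. Hence $\pi(U_\tau)=U$, and the image of $\pi$
also contains every $\bar u(x)$. By \S\ref{sec:setup}, $\pi$ is surjective.

Put $H:=\pi(\Gamma)$. As $\Gamma$ contains $\ker\pi=\cG(\fn)$, we have
$\Gamma=\pi^{-1}(H)$. So $H$ has exact level $\fn$,
$[G:H]=[\cG:\Gamma]$, and
$|H\backslash G/U|=|\Gamma\backslash\cG/U_\tau|$.
\end{proof}

\subsection{The global estimate}

\begin{thm}\label{thm:global}
For all $\cG$, $\Gamma$, $\fn$ and $\Lambda$ as in \S\ref{sec:groups},
\[
 \sum_{\xi\in\Lambda\backslash\bP^1(\bK)}a_\xi(\Lambda)
 \le3h_\bK\kappa_\bK\,N(\fn)^{-1/(2n+3)}\,[\cG:\Gamma].
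\]
\end{thm}

\begin{proof}
Each cusp of $\Lambda$ is a union of cusps of $\Gamma$. By
Lemma~\ref{lem:mult}, the left-hand side is at most
\[
 \kappa_\bK\sum_{\sigma\in\Gamma\backslash\bP^1(\bK)}[\cO^*:E_\sigma].
\]
Split this sum according to the cusps of $\cG$, of which there are at most
$h_\bK$. By Lemma~\ref{lem:passage} and Theorem~\ref{thm:finite}, each part
is at most $3N(\fn)^{-1/(2n+3)}[\cG:\Gamma]$.
\end{proof}

Theorem~\ref{thmA} is the case where $L=\cO^2$ and $\Lambda$ is the image of
$\Gamma$. To recover \cite[Theorem~4.11.2]{Zhao}, start with a group
$\Lambda\subset\PGL_2^+(\bK)$ commensurable with $\PSL_2(\cO)$ as in that
statement. Take $\End_\cO(L)$ to be the maximal order chosen there, and
$\Gamma$ to be the inverse image of $\Lambda$ in $\cG$.

\appendix
\section{Comparison with the proofs of Zhao and Finis--Lapid}
\label{sec:relation}

Zhao proves the prime power case of Theorem~\ref{thmB} by counting the fixed
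points of elements of $H$ along the congruence filtration. This involves the
graded Lie images of $H$, an energy argument on slopes, and separate
commutator calculations above $2$. The exponents obtained in
\cite[Theorem~2.1.4]{Zhao} are $1/(2n(6+4n))$ at odd primes and
$1/(2n(18+34n))$ above $2$. The local bounds carry a factor $q^B$. In order
to multiply them over the primes, Zhao proves a second local estimate from
Dickson's classification, together with product inequalities for $\chi$. A
bound for the index of the image of $\Gamma$ in $\Lambda$ then transfers the
result to $\Lambda$.

Finis--Lapid show that an open subgroup of large level is, up to bounded
index, close to a proper algebraic subgroup. Their proof relies on $p$-adic
Lie theory, Greenberg's lifting theorem and Nori's theorem, and it applies
far beyond $\SL_2$. The deduction of a bound for $\chi$ from their results is
explained in \cite[Appendix~A]{Zhao}.

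Three features of the present argument account for its length. First, one
source of difficulty in \cite{Zhao} is that the additive groups attached to
$H$ need not be $\cO$-modules. We pass to the ideal $w(v)R$ in
\eqref{eq:ideal}. This raises the index to the power $n$ at worst, which a
power saving can afford. Second, Corollary~\ref{cor:two} holds modulo $\fn$
itself, so there are no local estimates to multiply. Third,
Lemma~\ref{lem:mult} bounds $a_\xi(\Lambda)$ by a quantity depending only on
$\Gamma$, so the index of $\Gamma$ in $\Lambda$ plays no role.

\end{document}
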